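\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Codimensions of Verbally Prime Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the codimensions of the verbally prime algebras $M_{r,s}$ and $M_n(E)$. They come from one formula for simple superalgebras, which also covers the simple Lie algebras, the simple Jordan algebras and the octonions.
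\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be an algebra over a field of characteristic zero. Its codimension $c_m(R)$ is the dimension of the space of multilinear polynomials of degree $m$ modulo the identities of $R$. For the algebra $M_n$ of $n\times n$ matrices, Regev \cite{re84} proved that, as $m\to\infty$,
\begin{equation}\label{eq1}
c_m(M_n)\sim\frac{\sqrt n\;\sigma_n}{(2\pi)^{(n-1)/2}}
\Big(\frac n{2m}\Big)^{(n^2-1)/2}n^{2m+2},
\end{equation}
where $\sigma_n=1!\,2!\cdots(n-1)!$ and $\sigma_0=\sigma_1=1$.

The matrix algebras form one of three families of verbally prime algebras, on which Kemer's structure theory of polynomial identities is built \cite{ke}. The other two involve the infinite Grassmann algebra $E=E_0\oplus E_1$. They are $M_n(E)$ and its subalgebras $M_{r,s}$, $r+s=n$, in which the diagonal blocks, of sizes $r$ and $s$, have entries in $E_0$, and the other two blocks have entries in $E_1$. Berele and Regev found the order of growth of the codimensions, for $M_{r,s}$ in 1995 \cite{br95} and for $M_n(E)$ in 2020 \cite{br20}. In both cases the constant factor remained undetermined. To our knowledge it has been found only for $E$ and $M_{1,1}$, whose identities are completely described \cite{kr,po}.

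We determine the constants in all cases:
\begin{align}
c_m(M_{r,s})&\sim\frac{\sqrt n\;\sigma_r\sigma_s}{e_{r,s}\,4^{rs}\,(2\pi)^{(n-1)/2}}
\Big(\frac n{2m}\Big)^{(r^2+s^2-1)/2}n^{2m+2},\label{eq2}\\[1ex]
c_m(M_n(E))&\sim 2^{m-n^2}\,c_m(M_n),\label{eq3}
\end{align}
where $e_{r,s}=1$ for $r\ne s$ and $e_{r,r}=2$.

Associativity plays no role in the proof. Let $A$ be a simple complex superalgebra of total dimension $d$, and let $E(A)$ be its Grassmann envelope. Let $\fg=\fg_0\oplus\fg_1$ be the Lie superalgebra of derivations of $A$, and let $K$ be a maximal compact group of automorphisms of $A$. We assume that the multiplication of $A$ has a closed orbit under changes of basis of determinant one, and we show that
\begin{equation}\label{eq4}
c_m(E(A))\sim\frac{d^{\,m+1}}{2^{\dim\fg_1}\vol(K)}\Big(\frac{2\pi d}m\Big)^{\dim\fg_0/2}.
\end{equation}
The assumption holds for all finite-dimensional simple associative superalgebras, simple Lie algebras and simple Jordan algebras, and for the octonions. Thus \eqref{eq4} contains \eqref{eq1}--\eqref{eq3}. It also turns the equality $\lim c_m^{1/m}=d$, proved for simple Lie algebras by Giambruno, Regev and Zaicev \cite{grz}, into an exact asymptotic formula. Some assumption is necessary, since there are simple algebras with $\lim c_m^{1/m}<d$ \cite{gz12}.

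Regev's proof has two steps. By a theorem of Formanek \cite{fo84}, almost every multilinear equivariant map of matrices is given by a polynomial without traces. The equivariant maps are then counted, and their number is a Haar integral over $U(n)$. Karasik and Shpigelman \cite{ks} carried this plan over to graded codimensions. For Grassmann envelopes both steps meet an obstacle. Traces are normally removed by means of Capelli identities, which $M_{r,s}$ and $M_n(E)$ do not satisfy. And the symmetries now form a supergroup, whose modules are not completely reducible.

In the second step we use the construction of the integral on the general linear supergroup by Ph\`ung H\^o Hai \cite{hai}. He solves a recursion for the Murphy operators by keeping only those partitions which contain a certain rectangle, and on the corresponding modules he obtains orthogonality relations. We discard the same partitions. What is lost is an exponentially small part of $A^{\ot m}$. On what remains one can average, and this reduces the count to an integral over $K$. For the first step we construct a single scalar polynomial $\Delta$ which absorbs all invariants. It is enough to control $\Delta$ modulo the odd coordinates, and there Razmyslov's method of alternating polynomials \cite{ra} is available again.

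Section \ref{sect1} fixes the notation and discusses the assumption. In Section \ref{sect2} we count the equivariant maps. In Section \ref{sect3} we reduce \eqref{eq4} to the existence of $\Delta$, and in Section \ref{sect4} we construct $\Delta$. The constants are evaluated in Section \ref{sect5}. The last section treats central polynomials and minimal varieties.

\section{Supergroups associated to simple superalgebras}\label{sect1}

Codimensions do not change under field extension, so we work over $\bC$. Tensor products of superspaces obey the sign rule, and $\dim$ always means the total dimension. Let $A=A_0\oplus A_1$ be a superalgebra, not necessarily associative, with multiplication $\mu:A\ot A\to A$. Put $p=\dim A_0$, $q=\dim A_1$, $d=p+q<\infty$, and fix a homogeneous basis $e_1,\dots,e_d$, even vectors first. We assume that $A$ is {\it simple}: $A^2\neq0$, and $A$ has no proper non-zero graded ideal.

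The Grassmann envelope is $E(A)=E_0\ot A_0\oplus E_1\ot A_1$, with the product $(u\ot a)(v\ot b)=uv\ot ab$. If $A_1=0$, it has the same identities as $A$. Let $V_m\subset\Hom(A^{\ot m},A)$ be spanned by the maps which first permute the factors, with the sign rule, and then multiply them with some bracketing. A multilinear polynomial vanishes on $E(A)$ exactly when its image in $V_m$ is zero. Hence
$$c_m(E(A))=\dim V_m,$$
and the $\Ss_m$-character of $V_m$ is the cocharacter of $E(A)$.

Put $L=GL(A_0)\times GL(A_1)$ and $\fl=\mathfrak{gl}(A)=\fl_0\oplus\fl_1$. Let $G_0\subset L$ and $\fg\subset\fl$ be the stabilizers of $\mu$. The pair $G=(G_0,\fg)$ is the automorphism supergroup of $A$. A $G$-map is a map compatible with both $G_0$ and $\fg$. The parity operator of $A$ lies in $G_0$, so $G_0$-maps between tensor powers of $A$ are automatically even. We have
$$V_m\subset I_m:=\Hom_G(A^{\ot m},A).$$

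By the super Schur--Weyl duality \cite{br87,se},
\begin{equation}\label{eq5}
A^{\ot m}=\bigoplus_{\lambda\in\Gamma_m}M_\lambda\ot S^\lambda,\qquad
\Gamma_m=\{\lambda\vdash m\mid\lambda_{p+1}\le q\}.
\end{equation}
Here $S^\lambda$ is the simple $\Ss_m$-module, of dimension $d_\lambda$, and $M_\lambda$ is the simple $\fl$-module of highest weight
$$\alpha(\lambda)=\big(\lambda_1,\dots,\lambda_p,\max(\lambda'_1-p,0),\dots,\max(\lambda'_q-p,0)\big).$$
For $\alpha\in\mathbb R^d$ put $\|\alpha\|=\max\alpha_i-\min\alpha_i$. This is a seminorm, and it vanishes exactly on the multiples of $\one=(1,\dots,1)$.

\begin{lem}\label{lem1.1}
For each $\varepsilon>0$ there is $\theta<1$ such that
$$\sum_{\lambda\in\Gamma_m,\ \|\alpha(\lambda)\|\ge\varepsilon m}d_\lambda\dim M_\lambda=O(\theta^md^m).$$
\end{lem}

\begin{proof}
By \eqref{eq5}, $d_\lambda$ is at most the dimension $m!/\prod\alpha_i!$ of the weight space of $A^{\ot m}$ of weight $\alpha=\alpha(\lambda)$. If $\|\alpha\|\ge\varepsilon m$, some $\alpha_i$ differs from $m/d$ by at least $\varepsilon m/2$. By Hoeffding's inequality the multinomial coefficient is then at most $2d^m\exp(-\varepsilon^2m/2)$. On the other hand $\sum_\lambda(\dim M_\lambda)^2=\dim S^m(A\ot A^*)$ grows polynomially in $m$.
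\end{proof}

Let $S=\{h\in L\mid\det h=1\}$, where $\det$ is the ordinary determinant on $A$. In Sections \ref{sect2}--\ref{sect4} we impose the condition
\begin{equation}\label{closed}
\text{the orbit $S\mu$ is closed in $\Hom(A\ot A,A)$.}
\end{equation}
Write $(h^{-1}\mu)(a,b)=h^{-1}\mu(ha,hb)$. The entries $\bar\gamma_{ij}^k(h)$ of $h^{-1}\mu$ are the structure constants of $A$ in the basis $he_1,\dots,he_d$. They are functions on the homogeneous space $X=G_0\backslash L$.

\begin{lem}\label{lem1.2}
Assume \eqref{closed}. There are an integer $N_0>0$ and a polynomial $F$ on the space of even multiplications $\nu$ such that $F(\mu)=1$ and $F(h^{-1}\nu)=(\det h)^{N_0}F(\nu)$ for $h\in L$. The variety $X$ is affine, the group $G_0$ is reductive, and
$$\bC[X]=\bC[\bar\gamma_{ij}^k,\ {\det}^{-N_0}].$$
\end{lem}

\begin{proof}
The invariants of the reductive group $S$ separate the closed orbits $S\mu$ and $\{0\}$. So there is a homogeneous $S$-invariant $F$ of positive degree with $F(\mu)=1$. Replacing it by a power, we may take its degree to be $N_0d$. The transformation rule follows because $L=\bC^*S$.

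The multiplication map $\bC^*\times\{F=1\}\to\{F\ne0\}$ is finite. Hence $L\mu=\bC^*S\mu$ is closed in the affine variety $\{F\neq0\}$. Since $X\cong L\mu$, this shows that $X$ is affine and gives the generators of $\bC[X]$. By Matsushima's criterion $G_0$ is reductive.
\end{proof}

Let $K$ be a maximal compact subgroup of $G_0$. On its Lie algebra we use the Euclidean norm $|\xi|^2=-\tr_A(\xi^2)$, with the ordinary trace. Then $\vol(K)$ denotes the Riemannian volume of $K$, all components included. For finite $K$ it is the order of $K$.

The simple associative superalgebras are $\End(\bC^{r|s})$ and $Q(n)=M_n\oplus M_nc$, where $c$ is odd, commutes with $M_n$, and has square $1$. Their Grassmann envelopes are $M_{r,s}$ and $M_n(E)$.

\begin{lem}\label{lem1.3}
Condition \eqref{closed} holds for $\End(\bC^{r|s})$ and $Q(n)$, for simple Lie algebras, for simple Jordan algebras, and for the octonions.
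\end{lem}

\begin{proof}
Choose a Hermitian product on $A$ with $A_0\perp A_1$. By the theorem of Kempf and Ness \cite{kn}, an $S$-orbit is closed if the norm has a critical point on it. Let $l_i,r_i$ be the left and right multiplications, without signs, by the elements of a homogeneous orthonormal basis. For an even Hermitian operator $H$,
$$\frac{d}{dt}\Big|_{t=0}|e^{tH}\mu|^2=2\tr(H\Phi),\qquad
\Phi=\sum_i(l_il_i^*-l_i^*l_i-r_i^*r_i).$$
So $\mu$ is critical if $\Phi$ is scalar.

For $\End(\bC^{r|s})$ take the matrix units $e_{ab}$ as an orthonormal basis, and for $Q(n)$ take $e_{ab}$ and $e_{ab}c$. Each of the three sums in $\Phi$ is then scalar. For a simple Lie algebra take a product invariant under a compact form of the adjoint group. Then $\Phi$ is scalar by Schur's lemma.

In the remaining cases, apart from $A=\bC$, we have $A=\bC1\oplus A'$ with $\dim A'\ge2$. The compact automorphism group of the Euclidean Jordan algebra, or of the real division octonions, acts irreducibly on $A'$. Take a product invariant under this group. Up to a real factor, only one traceless Hermitian operator $H$ commutes with the group: it is $\dim A'$ on $\bC1$ and $-1$ on $A'$. The components $\bC1\ot\bC1\to\bC1$ and $A'\ot A'\to\bC1$ of $\mu$ are non-zero and have $H$-weights of opposite signs. So $|e^{tH}\mu|$ attains a minimum. At the minimum $\Phi$ commutes with the group and is orthogonal to $H$, hence is scalar.
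\end{proof}

\section{The integral and the invariants of $G$}\label{sect2}

Let $\Omega_m\subset\Gamma_m$ consist of the partitions which contain the rectangle $(q^p)$. We recall the result of \cite{hai} in the undeformed case. The invariant integral on the supergroup $GL(A)$ is expressed through central operators $P_m$ on $A^{\ot m}$. For $m>pq$ they satisfy $P_m(L_m+p-q)=P_{m-1}\ot\id$, where $L_m=\sum_{i<m}(i\;m)$ is the Murphy operator. The operator $P_m$ is zero on the blocks outside $\Omega_m$. On the block of $\lambda\in\Omega_m$ it is the product of the numbers $(p-q+j-i)^{-1}$ over the boxes $(i,j)$ of $\lambda$ outside the rectangle. The resulting orthogonality relations say that, for an even operator $T$ on $M_\lambda$,
\begin{equation}\label{orth}
\int gTg^{-1}=a_\lambda\str(T)\id_{M_\lambda},\qquad a_\lambda\neq0\ \text{ for }\lambda\in\Omega_m.
\end{equation}

\begin{lem}\label{lem2.1}
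For $\lambda,\rho\in\Omega_k$ there is a $G_0$-module $Y$ such that
$$M_\lambda\ot M_\rho\cong U(\fg)\ot_{U(\fg_0)}Y$$
as $G$-modules.
\end{lem}

\begin{proof}
Write $\fl_1=\fl^+\oplus\fl^-$ with $\fl^+=\Hom(A_1,A_0)$ and $\fl^-=\Hom(A_0,A_1)$, and put $\mathfrak p^\pm=\fl_0\oplus\fl^\pm$. Grade $M_\lambda$ by the eigenvalues of $\id_{A_0}\in\fl_0$. The top component $M_\lambda^+$ is killed by $\fl^+$, and the bottom component $M_\lambda^-$ by $\fl^-$. Since $M_\lambda$ is simple, the natural maps
\begin{equation}\label{kac}
\pi^\pm:\Ind_{\mathfrak p^\pm}^{\fl}M_\lambda^\pm\longrightarrow M_\lambda
\end{equation}
are onto. Choose an even linear section $\tau$ of $\pi^\pm$ and an even $T$ with $a_\lambda\str(T)=1$. By \eqref{orth}, $\int g\,\tau T\,g^{-1}$ is an $\fl$-linear section. Its image contains $1\ot M_\lambda^\pm$, because $\pi^\pm$ is bijective in that degree. This subspace generates the induced module. Hence $\pi^+$ and $\pi^-$ are isomorphisms.

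In particular, the restriction of $M_\rho$ to $\mathfrak p^+$ is $\Ind_{\fl_0}^{\mathfrak p^+}M_\rho^-$. Using the tensor identity twice, we get
$$M_\lambda\ot M_\rho\cong\Ind_{\mathfrak p^+}^{\fl}(M_\lambda^+\ot M_\rho)
\cong\Ind_{\fl_0}^{\fl}(M_\lambda^+\ot M_\rho^-).$$
Since $G_0$ is reductive, $\fl_1=\fg_1\oplus\mathfrak n$ with $\mathfrak n$ stable under $G_0$. Embed $\Lambda\mathfrak n$ in $U(\fl)$ by antisymmetrization, and put $Y=\Lambda\mathfrak n\ot M_\lambda^+\ot M_\rho^-$. This is a $G_0$-submodule of the induced module. By the Poincar\'e--Birkhoff--Witt theorem, the natural map from $U(\fg)\ot_{U(\fg_0)}Y$ to the induced module is bijective.
\end{proof}

The bijectivity of \eqref{kac} means that $M_\lambda$ is typical in the sense of Kac \cite{ka}. It can be confirmed independently by counting dimensions. Indeed, for $\lambda\in\Omega_k$ the character of $M_\lambda$ is $\prod_{i\le p,\,j\le q}(x_i+y_j)$ times a Schur function in $x$ and a Schur function in $y$ \cite{br87}, so $\dim M_\lambda=2^{pq}\dim M_\lambda^\pm$.

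Put
$$b_m=\frac{d^{\,m}}{\vol(K)}\Big(\frac{2\pi d}m\Big)^{\dim\fg_0/2}.$$

\begin{pro}\label{pro2.2}
For $Y'=A$ and for $Y'=\bC$,
$$\dim\Hom_G(A^{\ot m},Y')\sim2^{-\dim\fg_1}\dim Y'\cdot b_m.$$
\end{pro}

\begin{proof}
We begin with the even group. Let $\chi$ be the ordinary character of $K$ on $A$. If $|\chi(k)|=d$, then $k$ is a scalar automorphism, and $k=1$ because $A^2\neq0$. By Lemma \ref{lem1.2}, $\det^{N_0}=1$ on $K$, so the elements $\xi$ of its Lie algebra are traceless. Therefore
$$\chi(e^\xi)=d\exp\big(-|\xi|^2/2d+O(|\xi|^3)\big).$$
For a fixed $G_0$-module $Y$, Laplace's method now gives
\begin{equation}\label{laplace}
\begin{split}
\dim\Hom_{G_0}(Y\ot A^{\ot m},Y')&=\int_K\overline{\chi_Y\chi^m}\,\chi_{Y'}\,dk\\
&=(\dim Y\dim Y'+o(1))\,b_m,
\end{split}
\end{equation}
where $dk$ is the Haar probability measure.

Fix $\varepsilon>0$. Let $P\subset A^{\ot k}$ be the sum of the blocks with $\lambda\in\Omega_k$, and write $A^{\ot2k}=(P\ot P)\oplus Q$ as $\fl$-modules. A partition $\lambda\in\Gamma_k\setminus\Omega_k$ has $\lambda_p<q$, so $\|\alpha(\lambda)\|\ge k/d-q$. By Lemma \ref{lem1.1} we can fix $k$ so large that $\dim Q\le\varepsilon d^{2k}$.

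By Lemma \ref{lem2.1}, $P\ot P$ is induced from a $G_0$-module $Y$ of dimension $2^{-\dim\fg_1}(d^{2k}-\dim Q)$. By Frobenius reciprocity,
$$\Hom_G(A^{\ot m},Y')\cong\Hom_{G_0}(Y\ot A^{\ot(m-2k)},Y')\oplus\Hom_G(Q\ot A^{\ot(m-2k)},Y').$$
The last summand is contained in the corresponding space of $G_0$-maps. Apply \eqref{laplace} to $Y$ and to $Q$, and note that $b_{m-2k}\sim d^{-2k}b_m$. It follows that all limit points of $\dim\Hom_G(A^{\ot m},Y')/(b_m\dim Y')$ lie between $2^{-\dim\fg_1}(1-\varepsilon)$ and $2^{-\dim\fg_1}+\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

Thus $\dim I_m$ is asymptotic to the right-hand side of \eqref{eq4}. It remains to compare $V_m$ with $I_m$.

\section{The algebra of generic elements}\label{sect3}

Let $W$ be a second copy of the superspace $A$, and let $\cO=S(W\ot A^*)$ be the free supercommutative algebra on the entries $g_{ji}$ of a generic map $g:W\to A$. The parity of $g_{ji}$ is the sum of those of $e_j$ and $e_i$. The {\it generic elements} are
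$$x_j=g(e_j)=\sum_ig_{ji}\ot e_i\in\cO\ot A,\qquad 1\le j\le d.$$
Let $\cR$ be the $\bC$-subalgebra of $\cO\ot A$ which they generate. The supergroup $G$ acts through $A$ and fixes the $x_j$. The group $L$ acts through $W$, by linear substitutions of the $x_j$, and the two actions commute. The weight of an element under the diagonal torus of $L$ is its multidegree in the $x_j$.

The degree $m$ part of $\cO\ot A$ is $W^{\ot m}\ot_{\Ss_m}\Hom(A^{\ot m},A)$. Under this identification
\begin{equation}\label{schur}
\cR_m=W^{\ot m}\ot_{\Ss_m}V_m,\qquad (\cO_m\ot A)^G=W^{\ot m}\ot_{\Ss_m}I_m.
\end{equation}

A bar will denote reduction modulo the odd elements of $\cO$. Thus $\bar\cO$ is the polynomial ring on $\End A_0\times\End A_1$. Let $\delta$ be the product of the determinants of the two diagonal blocks of $g$. Over $\cO[\delta^{-1}]$ the $x_j$ form a basis. Hence
$$\cT:=(\cO[\delta^{-1}]\ot A)^G=\bigoplus_jZx_j,\qquad\text{where }Z:=\cO[\delta^{-1}]^G.$$
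In particular $x_ix_j=\sum_k\gamma_{ij}^kx_k$ with $\gamma_{ij}^k\in Z$. The reductions of the $\gamma_{ij}^k$ are the functions $\bar\gamma_{ij}^k$ of Section \ref{sect1}.

Define the ring of {\it multipliers}
$$C=\{c\in\cO\mid c\,\cR\subset\cR\}.$$
It is graded by degree and by parity, and it is stable under $L$. It lies in $Z$, because $cx_1\in\cT$. For $z=\sum_iz_i\ot e_i$ put
$$D_{k,z}=\sum_iz_i\frac{\partial}{\partial g_{ki}}.$$
This operator is left linear in $z$ over $\cO[\delta^{-1}]$. If $z\in\cR$ has a definite parity, $D_{k,z}$ acts on $\cO\ot A$ as a superderivation which sends $x_k$ to $z$ and the other $x_j$ to $0$. So it preserves $\cR$. Applying the Leibniz rule to $cu$, with $c\in C$ and $u\in\cR$, we obtain
\begin{equation}\label{deriv}
D_{k,z}(C)\subset C\qquad(z\in\cR).
\end{equation}

We look for an even element $\Delta$ and a positive multiple $N$ of $N_0$ with the following properties:
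\begin{itemize}
\item[(i)] $\Delta\in C$;
\item[(ii)] $h\Delta=(\det h)^N\Delta$ for $h\in L$;
\item[(iii)] $\bar\Delta=\delta^N$.
\end{itemize}
By (iii), such an element is invertible in $\cO[\delta^{-1}]$, and hence in $Z$.

\begin{lem}\label{lem3.1}
If $\Delta$ satisfies {\rm(i)--(iii)}, then $Z$ is generated by the $\gamma_{ij}^k$ and $\Delta^{-1}$, and $Z=C[\Delta^{-1}]$.
\end{lem}

\begin{proof}
Write $g=(1+\xi)h$, where $h$ is the block diagonal part of $g$ and $\xi$ is block off-diagonal. This identifies $\cO[\delta^{-1}]$ with $\Lambda(\fl_1^*)\ot\bC[L]$, which we grade by the degree in $\xi$. An element $k\in G_0$ acts by $(\xi,h)\mapsto(k\xi k^{-1},kh)$. For $\eta\in\fg_1$ and an odd parameter $t$, multiplication of $g$ by $1+t\eta$ gives
$$\xi\mapsto\xi+t\eta-\xi\,t\eta\,\xi,\qquad h\mapsto(1+t\eta\,\xi)h.$$
So $\eta$ acts as the contraction with $\eta$, of degree $-1$, plus an operator of degree $+1$. It follows that the lowest term of an element of $Z$, say of degree $j$, lies in
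$$\big(\Lambda^j(\fl_1/\fg_1)^*\ot\bC[L]\big)^{G_0}.$$
This is the space of sections of $\Lambda^j\mathcal N$, where $\mathcal N$ is the homogeneous vector bundle on $X$ with fibre $(\fl_1/\fg_1)^*$.

Let $Z'\subset Z$ be generated by the $\gamma_{ij}^k$ and $\Delta^{-1}$. The $\gamma_{ij}^k$ are, up to signs, the entries of
$$g^{-1}\mu=h^{-1}\mu-h^{-1}(\xi\mu)+\cdots.$$
By Lemma \ref{lem1.2} and the equality $\delta^{N_0}=F(\bar\gamma)$, the terms of degree $0$ of the elements of $Z'$ fill $\bC[X]$. The kernel of the map $\xi\mapsto\xi\mu$ on $\fl_1$ is $\fg_1$. Hence the terms of degree $1$ of the odd $\gamma_{ij}^k$ span every fibre of $\mathcal N$. As $X$ is affine, their $j$-fold products generate the sections of $\Lambda^j\mathcal N$ over $\bC[X]$. So the lowest term of any element of $Z$ can be removed by subtracting an element of $Z'$. The degree in $\xi$ is bounded, and therefore $Z=Z'$.

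It remains to show that $\gamma_{ij}^k\in C[\Delta^{-1}]$. By \eqref{deriv}, the matrix $B_{jk}=D_{k,x_j}\Delta$ has entries in $C$. By (ii), its diagonal blocks are $N\Delta$ times the identity. Its other entries are odd, so they generate a nilpotent ideal. Thus $B$ is invertible over $C[\Delta^{-1}]$. If $z=\sum_jz^jx_j$ lies in $\cR$, then
$$\sum_jz^jB_{jk}=D_{k,z}\Delta\in C,$$
and hence all $z^j$ lie in $C[\Delta^{-1}]$. Apply this to $z=x_ix_j$.
\end{proof}

So every element of $\cT$ is moved into $\cR$ by some power of $\Delta$. The next lemma shows that, near the ray of $\one$, no power is needed.

\begin{lem}\label{lem3.2}
Assume that $\Delta$ satisfies {\rm(i)--(iii)}. There is a constant $\beta$ such that $S^\lambda$ has the same multiplicity in $V_m$ and in $I_m$ whenever $\lambda\in\Gamma_m$ and $m\ge\beta(1+\|\alpha(\lambda)\|)$.
\end{lem}

\begin{proof}
Let $U\subset L$ be the upper unitriangular subgroup. By \eqref{schur}, it suffices to show that each element of $\cT^U$ of weight $\alpha$ lies in $\cR$, provided that its degree $m=\sum\alpha_i$ is at least $\beta(1+\|\alpha\|)$. Indeed, if the two multiplicities differ, then $(\cO_m\ot A)^G$ has a highest weight vector of weight $\alpha(\lambda)$ outside $\cR$.

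By Lemma \ref{lem3.1}, the even part $Z_0$ of $Z$ is a finitely generated commutative algebra, and $\cT$ is a finite $Z_0$-module. By the theorem of Had\v ziev and Grosshans \cite{gr}, the algebra $Z_0^U$ is generated by finitely many weight vectors $z_1,\dots,z_k$, and $\cT^U$ is generated over it by finitely many weight vectors $t_1,\dots,t_l$. The weight zero part of $Z_0^U$ is $Z_0^L$. It is finite-dimensional, since $\cO[\delta^{-1}]^L=\Lambda(\fl_1^*)$. By Lemma \ref{lem3.1} we can therefore choose $e$ with
\begin{equation}\label{denom}
\Delta^ez_i\in C,\qquad\Delta^eZ_0^L\subset C,\qquad\Delta^et_j\in\cR\qquad\text{for all }i,j.
\end{equation}

For $a\in\bZ_{\ge0}^k$, let $\omega(a)$ be the weight of the monomial $z^a$, and put $|a|=\sum a_i$. Call $a$ {\it neutral} if $\omega(a)\in N\bZ\one$. Call it {\it reduced} if no non-zero neutral $u$ satisfies $u\le a$ coordinatewise. We claim that
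\begin{equation}\label{reduced}
|a|=O(1+\|\omega(a)\|)\qquad\text{for reduced }a.
\end{equation}
Otherwise there is a sequence of reduced vectors with $|a|\to\infty$ and $a/|a|\to v$, where $\omega(v)\in\mathbb R\one$. This linear condition is defined over $\mathbb Q$. So there is a neutral $u\neq0$ with the same support as $v$. Then $u\le a$ for all late terms of the sequence, a contradiction.

An element of $\cT^U$ of weight $\alpha$ is a linear combination of monomials $z^at_j$ of that weight. Write $a=a'+a''$ with $a'$ reduced and $a''$ neutral. Then $z^{a''}\in\Delta^\nu Z_0^L$ for some $\nu\in\bZ$. Since $\|\omega(a')\|\le\|\alpha\|+O(1)$, \eqref{reduced} gives $|a'|=O(1+\|\alpha\|)$. Comparing degrees, we find
$$Nd\,\nu=m-O(1+\|\alpha\|).$$
If $\beta$ is large enough, then $\nu\ge e(|a'|+2)$. In that case \eqref{denom} shows that $z^at_j\in\cR$.
\end{proof}

\section{The construction of $\Delta$}\label{sect4}

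For homogeneous $a$, consider the operators $b\mapsto ab$ and $b\mapsto(-1)^{|a||b|}ba$. Let $\cM\subset\cO\ot\End A$ be the associative algebra, without unit, generated by these operators for $a\in\cR$. It preserves $\cR$.

\begin{lem}\label{lem4.1}
The specialization $g=\id$ maps $\cM$ onto $\End A$.
\end{lem}

\begin{proof}
The image is the multiplication algebra of $A$, and $A$ is a simple graded module over it. By the graded version of Burnside's theorem, it suffices to exclude an invertible odd operator $\phi$ which supercommutes with all multiplications. Such an operator satisfies $\phi(ab)=\phi(a)b=(-1)^{|a|}a\phi(b)$. Moving the two copies of $\phi$ outside in the two possible orders gives
$$\phi(a)\phi(b)=(-1)^{|a|}\phi^2(ab)=(-1)^{|a|+1}\phi^2(ab).$$
So $\phi^2$ vanishes on $A^2=A$, a contradiction.
\end{proof}

\begin{lem}\label{lem4.2}
There is a homogeneous $c\in C$ of positive degree whose value at $g=\id$ is non-zero.
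\end{lem}

\begin{proof}
We need a central polynomial for $M_{p,q}=E(\End A)$. Such polynomials were found by Razmyslov \cite{ra85}. One can also adapt the polynomial of Formanek \cite{fo72}, as follows. Put
$$\varphi=\prod_{i=2}^d(t_1-t_i)(t_{d+1}-t_i)\prod_{2\le i<j\le d}(t_i-t_j)^2.$$
Replace each monomial $t_1^{n_1}\cdots t_{d+1}^{n_{d+1}}$ of $\varphi$ by $x^{n_1}y_1x^{n_2}\cdots y_dx^{n_{d+1}}$. Let $f(x;y)$ be the sum of the result over the cyclic permutations of $y_1,\dots,y_d$.

Evaluate $f$ on $M_{p,q}$, with $x={\rm diag}(t_1,\dots,t_d)$. The value $\varphi(t_{i_1},\dots,t_{i_{d+1}})$ is zero unless $i_1,\dots,i_d$ are distinct and $i_{d+1}=i_1$, and then it is $\prod_{i<j}(t_i-t_j)^2$. The cyclic shift of $(y_1)_{i_1i_2}\cdots(y_d)_{i_di_1}$ which starts at the $k$-th factor differs from this product by the sign $(-1)^{|e_{i_1}|+|e_{i_k}|}$. Hence
$$f(x;y)=\prod_{i<j}(t_i-t_j)^2\sum_{(i_1,\dots,i_d)\in\Ss_d}(-1)^{|e_{i_1}|}(y_1)_{i_1i_2}\cdots(y_d)_{i_di_1}\cdot J,$$
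where $J$ is the parity operator. So $f(x;y)f(x;y')$ is scalar. It is non-zero when the $t_i$ are distinct numbers and $y_k,y_k'$ are the matrix units $e_{k,k+1}$, with indices modulo $d$, multiplied where necessary by distinct generators of $E$.

If the numerical part of $x$ has distinct eigenvalues, then $x$ is diagonalizable in $M_{p,q}$. Over each finitely generated Grassmann algebra such $x$ are Zariski dense. Thus $f(x;y)f(x;y')$ is scalar everywhere on $M_{p,q}$.

By linearization we obtain a non-zero multilinear map $\psi:(\End A)^{\ot k}\to\bC\id$, which is a linear combination of products taken with the sign rule. By Lemma \ref{lem4.1} there are homogeneous $w_1,\dots,w_k\in\cM$ such that $\psi(w_1,\dots,w_k)$ is non-zero at $g=\id$. This operator lies in $\cM$ and has the form $c\cdot\id$ with $c\in\cO$. So $c$ is the required multiplier.
\end{proof}

\begin{lem}\label{lem4.3}
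There is an element $\Delta$ satisfying {\rm(i)--(iii)}.
\end{lem}

\begin{proof}
Let $\bar C$, $\bar\cR$, $\bar\cM$ be the reductions of $C$, $\cR$, $\cM$. Then $\bar C\subset\bC[X]$, and $\bar\cR$ is generated by $p$ generic elements of $A_0$ and $q$ generic elements of $A_1$. Let $\mathcal D\subset\bar\cO$ be spanned by the determinants $\det(u_1,\dots,u_d)$, where $u_1,\dots,u_p\in\bar\cR$ are even and $u_{p+1},\dots,u_d\in\bar\cR$ are odd. It contains $\delta$.

We first find $y\in\bar\cO$, $y\neq0$, with $y\mathcal D\subset\bar C$. Take $c$ from Lemma \ref{lem4.2}. By Euler's formula, $\sum_kD_{k,x_k}c=(\deg c)\,c$. So for some $k$ the functional $\ell(z)=D_{k,z}c$ is non-zero at $g=\id$. By \eqref{deriv}, its reduction is an $\bar\cO$-linear functional $\bar\ell$ with $\bar\ell(\bar\cR)\subset\bar C$. By Lemma \ref{lem4.1}, there are $w_1,\dots,w_d\in\bar\cM$ such that the functionals $\bar\ell\circ w_i$ are linearly independent at $g=\id$. Then $y=\det(\bar\ell(w_ie_j))$ is non-zero, and
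$$y\det(u_1,\dots,u_d)=\det\big(\bar\ell(w_iu_j)\big)\in\bar C.$$

Let $\mathrm{Tr}\subset\bar\cO$ be the unital algebra generated by the traces on $A_0$ and on $A_1$ of the even operators $w\in\bar\cM$. We have
$$\sum_{j\le p}\det(u_1,\dots,wu_j,\dots,u_d)=\tr(w|A_0)\det(u_1,\dots,u_d),$$
and similarly for the sum over $j>p$ and $\tr(w|A_1)$. Hence $\mathrm{Tr}\cdot\mathcal D\subset\mathcal D$. The space
$$\mathfrak a=\{a\in\bar C\mid a\,\mathrm{Tr}\subset\bar C\}$$
therefore contains $y\delta\neq0$. It is an $L$-stable $\mathrm{Tr}$-module.

Next we show that
\begin{equation}\label{trace}
\mathrm{Tr}[\delta^{-N_0}]=\bC[X].
\end{equation}
Consider the polynomial invariants of $L$ acting simultaneously on an even multiplication $\nu$ and on vectors $v_1,\dots,v_d$, where $v_j$ has the parity of $e_j$. By the first fundamental theorem for $GL(A_0)\times GL(A_1)$, they are spanned by complete contractions of the $v_j$ and of the components $A_i\ot A_j\to A_{i+j}$ of $\nu$. Each of these tensors has exactly one output. So each connected component of a contraction diagram is one oriented cycle with trees attached to it. Its value is the trace, on $A_0$ or on $A_1$, of a product of multiplications by monomials in the $v_j$. Thus every invariant specializes at $\nu=\mu$, $v_j=\bar x_j$ to an element of $\mathrm{Tr}$. By Lemma \ref{lem1.2}, the polynomials
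$$F(\nu)\det(v)^{N_0}\quad\text{and}\quad F(\nu)\det(v)^{N_0-1}\det(v_1,\dots,\nu(v_i,v_j),\dots,v_d)$$
are invariants; here $\nu(v_i,v_j)$ replaces a vector $v_k$ of the same parity. They specialize to $\delta^{N_0}$ and $\delta^{N_0}\bar\gamma_{ij}^k$. Since $\mathrm{Tr}\subset\bC[X]$, Lemma \ref{lem1.2} gives \eqref{trace}.

It follows that $\mathfrak a[\delta^{-N_0}]$ is a non-zero $L$-stable ideal of $\bC[X]$. As $L$ is transitive on $X$, this ideal contains $1$. So $\delta^N\in\bar C$ for some positive multiple $N$ of $N_0$. The reduction map from the even part of $C$ onto $\bar C$ is $L$-equivariant, and $L$ is reductive. Hence $\delta^N$ lifts to a semi-invariant $\Delta\in C$.
\end{proof}

Combining the lemmas, we obtain the main result.

\begin{thm}\label{thm1}
Let $A$ be a simple superalgebra of dimension $d$ which satisfies \eqref{closed}, and let $G$ be its automorphism supergroup. There are $\varepsilon>0$ and $\theta<1$ with the following properties.
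\begin{enumerate}
\item For large $m$, and for $\lambda\in\Gamma_m$ with $\|\alpha(\lambda)\|\le\varepsilon m$, the multiplicity of $S^\lambda$ in the cocharacter of $E(A)$ is $\dim\Hom_G(M_\lambda,A)$.
\item $c_m(E(A))=\dim\Hom_G(A^{\ot m},A)+O(\theta^md^m)$.
\item As $m\to\infty$,
$$c_m(E(A))\sim\frac{d^{\,m+1}}{2^{\dim\fg_1}\vol(K)}\Big(\frac{2\pi d}m\Big)^{\dim\fg_0/2}.$$
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq5}, the multiplicity of $S^\lambda$ in $I_m$ is $\dim\Hom_G(M_\lambda,A)$. So (1) follows from Lemmas \ref{lem3.2} and \ref{lem4.3}, with $\varepsilon=1/(2\beta)$. This multiplicity is at most $d\dim M_\lambda$, so Lemma \ref{lem1.1} bounds the contribution of the other partitions. This gives (2). Part (3) follows from (2) and Proposition \ref{pro2.2}.
\end{proof}

\section{The codimensions of $M_{r,s}$ and $M_n(E)$}\label{sect5}

\begin{thm}\label{thm2}
Over any field of characteristic zero, formula \eqref{eq2} holds for all $r,s\ge0$ with $n=r+s\ge1$, and formula \eqref{eq3} holds for all $n\ge1$.
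\end{thm}

\begin{proof}
By Lemma \ref{lem1.3}, Theorem \ref{thm1} applies. We have to find $\fg_1$ and $K$. Both $\End(\bC^{r|s})$ and $Q(n)$ are separable algebras, so their odd derivations are supercommutators with odd elements. No non-zero odd element supercommutes with the whole algebra. Hence $\fg_1\cong A_1$.

Let $A=\End(\bC^{r|s})$. Then $d=n^2$ and $\dim\fg_1=2rs$. By the Skolem--Noether theorem, the even automorphisms are the conjugations by homogeneous invertible elements. Odd invertible elements exist only for $r=s$. So $K$ has $e_{r,s}$ components. Its identity component is $(U(r)\times U(s))/U(1)$, of dimension $\kappa=r^2+s^2-1$.

For the norm $-\tr(\xi^2)$ on matrices, $U(r)$ has volume $(2\pi)^{r(r+1)/2}/\sigma_r$, and the central circle of $U(n)$ has length $2\pi\sqrt n$. For traceless $\xi$ we have $\tr_A(\mathrm{ad}\,\xi)^2=2n\tr(\xi^2)$. Therefore
\begin{equation}\label{volume}
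\vol(K)=e_{r,s}\,(2n)^{\kappa/2}\,\frac{(2\pi)^{(\kappa+n-1)/2}}{\sqrt n\;\sigma_r\sigma_s}.
\end{equation}
Substituting in \eqref{eq4}, we get \eqref{eq2}.

Now let $A=Q(n)$, so that $d=2n^2$ and $\dim\fg_1=n^2$. An even automorphism can be composed with an inner one so as to fix $A_0=M_n$ pointwise. It then sends $c$ to $\pm c$. Thus $K=PU(n)\times\bZ/2$, of dimension $\kappa=n^2-1$. The squared norm on its Lie algebra is twice the one for $M_n$. So $\vol(K)$ is $2\cdot2^{\kappa/2}$ times the volume for $M_n$, and \eqref{eq4} gives
$$\frac{c_m(M_n(E))}{c_m(M_n)}\sim\frac{2^{m+1}\cdot2^{\kappa/2}}{2^{n^2}\cdot2\cdot2^{\kappa/2}}=2^{m-n^2}.\qedhere$$
\end{proof}

\noindent{\bf Example.} For $s=0$, formula \eqref{eq2} is Regev's formula \eqref{eq1}. For $n=1$, formula \eqref{eq3} agrees with the exact value $c_m(E)=2^{m-1}$ of \cite{kr}. The next cases are
$$c_m(M_{1,1})\sim\frac{4^m}{2\sqrt{\pi m}},\qquad
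c_m(M_2(E))\sim\frac{8^m}{4\sqrt\pi\,m^{3/2}},\qquad
c_m(M_{2,1})\sim\frac{81\sqrt3}{128\pi}\,\frac{9^m}{m^2}.$$

For a simple Lie algebra $A$ of dimension $d$, the group $K$ is the automorphism group of the compact form, with the Killing metric. Theorem \ref{thm1} reads
$$c_m(A)\sim\frac{d^{\,m+1}}{\vol(K)}\Big(\frac{2\pi d}m\Big)^{d/2}.$$
For $\mathfrak{sl}_n$ with $n\ge3$, the group $K$ has two components, each isometric to the group in \eqref{volume} for $(r,s)=(n,0)$. So, with $d=n^2-1$,
$$c_m(\mathfrak{sl}_n)\sim\frac{\sqrt n\;\sigma_n}{2\,(2\pi)^{(n-1)/2}}\Big(\frac d{2nm}\Big)^{d/2}d^{\,m+1}.$$

\section{Central polynomials and minimal varieties}\label{sect6}

Let $c_m^{\rm cen}(R)$ be the dimension of the space of multilinear polynomials of degree $m$ with central values on $R$, modulo the identities of $R$. This sequence was studied by Regev \cite{re15}, and for verbally prime algebras by Berele and Regev \cite{br18}. Our method gives its exact asymptotics as well.

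\begin{pro}\label{pro6.1}
For all $r,s$ with $n=r+s\ge1$,
$$c^{\rm cen}_m(M_{r,s})\sim\frac{c_m(M_{r,s})}{n^2},\qquad
c^{\rm cen}_m(M_n(E))\sim\frac{c_m(M_n(E))}{2n^2}.$$
\end{pro}

\begin{proof}
In both cases the centre of $E(A)$ is $E_0\ot1$. So $c_m^{\rm cen}$ is the dimension of the intersection of $V_m$ with the subspace $\Hom_G(A^{\ot m},\bC1)$ of $I_m$. By Proposition \ref{pro2.2}, this subspace has dimension asymptotic to $\dim I_m/d$. By Theorem \ref{thm1}, the codimension of $V_m$ in $I_m$ is $o(\dim I_m)$.
\end{proof}

By a theorem of Giambruno and Zaicev \cite{gz}, the minimal varieties of associative algebras of exponent at least $2$ are defined by products of the ideals of identities of the algebras $M_{r,s}$ and $M_n(E)$. Theorem \ref{thm2} therefore determines the asymptotics for all of them.

\begin{pro}\label{pro6.2}
Let $R_1,\dots,R_k$ be algebras of the form $M_{r,s}$ or $M_n(E)$. Write \eqref{eq2} and \eqref{eq3} as $c_m(R_i)\sim a_im^{t_i}d_i^m$, and put $D=\sum d_i$ and $t=\sum t_i$. If the ideal of identities of $R$ is the product of those of the $R_i$, then
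$$c_m(R)\sim D^{1-k}\prod_{i=1}^ka_i\Big(\frac{d_i}D\Big)^{t_i}\cdot m^{k-1+t}D^m.$$
\end{pro}

\begin{proof}
Let $f_1(z)$ and $f_2(z)$ be the series $\sum_{m\ge0}c_mz^m/m!$ for two T-ideals. The series for their product is $f_1+f_2+(z-1)f_1f_2$ \cite{br98}. The coefficient of $z^m/m!$ in $f_1f_2$ is a binomial convolution. By the concentration of the binomial distribution, it is asymptotic to
$$a_1a_2\,(d_1/D)^{t_1}(d_2/D)^{t_2}\,m^{t_1+t_2}D^m,\qquad D=d_1+d_2.$$
Multiplication by $z$ contributes the factor $m/D$, and the other terms are of lower order. This proves the case $k=2$. The general case follows by induction.
\end{proof}

\end{document}
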